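\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Rad}{\mathbf{U}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Zcc}{\mathcal{Z}^{\mathrm{cc}}}
\DeclareMathOperator{\class}{k}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inj}{Inj}

\title[Bivariate conjugacy class zeta functions]{Bivariate conjugacy class zeta functions of unipotent radicals and of graph products}
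\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lins computed the bivariate conjugacy class zeta functions of the nilpotent groups of type $F$, $G$, and $H$. We extend her theorem to all unipotent radicals of class $2$ in all Chevalley groups, and to their graph products. The formulae depend only on the size of the residue field. We show that this fails in class $3$, and that it fails for unitriangular groups at every odd prime $p$: for large $n$, the group $\Rad_n(\Z/p^2)$ has fewer conjugacy classes than $\Rad_n(\F_p[t]/t^2)$. For graphical groups, we express the largest local pole by a fractional path cover number and show that its denominator is arbitrary. The last two results answer questions of Rossmann and Voll.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Let $\lri$ be a compact discrete valuation ring of any characteristic, with maximal ideal $\p$ and residue field $\F_q$ of characteristic $p$. For a finite group $G$, let $\class(G)$ be the number of its conjugacy classes $C$, and put $\zeta^{\mathrm{cc}}_G(s)=\sum_C|C|^{-s}$.

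\begin{dfn}[Lins \cite{L1}]
The \emph{bivariate conjugacy class zeta function} of a unipotent group scheme $\G$ over $\lri$ is
\[\Zcc_{\G(\lri)}(s_1,s_2)=\sum_{N=0}^\infty\zeta^{\mathrm{cc}}_{\G(\lri/\p^N)}(s_1)\,q^{-Ns_2}.\]
Its value at $(0,s)$ is the \emph{class number zeta function}. The global versions over a number field are the products of these functions over all finite places.
\end{dfn}

The main theorem of \cite{L2} determines $\Zcc_{\G(\lri)}$ for three families $F_{n,\delta}$, $G_n$, $H_n$ of class $2$. For each of these group schemes the answer is a single rational function in $q$, $T_1=q^{-s_1}$ and $T_2=q^{-s_2}$, valid at all places of all number fields. After inverting $2$, they are unipotent radicals of particular parabolic subgroups of classical groups. We ask for which unipotent radicals such a theorem holds.

A \emph{two-step lattice} $\Lambda=V\oplus W$ consists of free $\Z$-modules $V$ and $W$ of finite rank and an alternating bracket $V\times V\to W$. Its group scheme \cite[Section~2.4]{SV} is a central extension of $V$ by $W$ whose commutator map is the bracket.

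\begin{dfn}\label{fgh}
Let $M$ be a free $\Z$-module of rank $m$ with a bilinear form $\langle\,,\rangle$ whose determinant is a unit in $\lri$. We define group schemes by the following lattices.
\[\begin{array}{c|c|c|c|c}
&\text{form}&V&W&[a\otimes u,b\otimes v]\\\hline
F_n^{(m)}&\text{symmetric}&\Z^n\otimes M&\bigwedge^2\Z^n&\langle u,v\rangle\,a\wedge b\\
G_{n,n'}^{(m)}&\text{any}&(\Z^n\otimes M)\oplus(\Z^{n'}\otimes M)&\Z^n\otimes\Z^{n'}&\langle u,v\rangle\,a\otimes b\\
H_n^{(m)}&\text{alternating}&\Z^n\otimes M&\mathrm{Sym}^2\Z^n&\langle u,v\rangle\,ab
\end{array}\]
In the second row $a\in\Z^n$ and $b\in\Z^{n'}$, and both summands of $V$ are abelian.
\end{dfn}

The groups of \cite{L2} are those with the least $m$: we have $F_{n,\delta}=F^{(1)}_{2n+\delta}$, $G_n=G^{(1)}_{n,n}$ and $H_n=H_n^{(2)}$.

\subsection{Unipotent radicals of class 2}
Write $(a;b)_r=\prod_{i=0}^{r-1}(1-ab^i)$ and $[n]_0=\{0,\dots,n\}$. For $I=\{i_1<\dots<i_l\}\subset\N_0$, put $i_0=0$ and
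\[D(I)=\prod_{j=1}^l(q^{-1};q^{-1})_{i_j-i_{j-1}},\qquad
c_{n,m}(I)=\frac{(q^{-n};q)_{i_l}\,(q^{-m};q)_{i_l}}{D(I)}.\]

\begin{thm}\label{classical}
Let $\G=F_n^{(m)}$ and $\kappa_r=\binom{n-r}2$, or let $\G=H_n^{(m)}$ and $\kappa_r=\binom{n-r+1}2$. Then
\[\Zcc_{\G(\lri)}=\sum_{I\subseteq[\min(n,m)]_0}c_{n,m}(I)\prod_{r\in I}\frac{X_r}{1-X_r},
\qquad X_r=q^{r(n+m-r)+\kappa_r}T_1^{\kappa_0-\kappa_r}T_2.\]
For $\G=G_{n,n'}^{(m)}$, put $\kappa_{r,r'}=(n-r)(n'-r')$ and
$X_{r,r'}=q^{r(n+m-r)+r'(n'+m-r')+\kappa_{r,r'}}T_1^{nn'-\kappa_{r,r'}}T_2$. Then
\[\Zcc_{\G(\lri)}=\sum_{C}c_{n,m}(C_1)\,c_{n',m}(C_2)\prod_{(r,r')\in C}\frac{X_{r,r'}}{1-X_{r,r'}}.\]
Here $C$ runs over the chains, possibly empty, of the product poset $[\min(n,m)]_0\times[\min(n',m)]_0$, and $C_1,C_2$ are the projections of $C$.
\end{thm}

Theorem~\ref{classical} is proved in Section~\ref{pclassical}. For the least $m$ it gives the three formulae of \cite{L2}, at all primes. For example, for $F_n^{(1)}$ the sum is $(1-q^{-n}X_1)/((1-X_0)(1-X_1))$.

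Now let $\Phi$ be an irreducible root system and $J$ a set of simple roots, numbered as in \cite{Bou}. The \emph{degree} of a root is the sum of its coefficients at $J$. The roots of positive degree define a unipotent radical $\Rad=\Rad(\Phi,J)$ in the Chevalley group scheme of type $\Phi$. Its class over $\Q$ is the degree of the highest root. We use the hypothesis
\begin{equation}\label{hyp}
p\ne2\text{ if $\Phi$ has type $\mathsf B$, $\mathsf C$ or $\mathsf F_4$},\qquad p\neq3\text{ if $\Phi$ has type $\mathsf G_2$}.
\end{equation}
In class $2$ it makes the nonzero structure constants units. Some such hypothesis is needed, since $\Rad(\mathsf B_\ell,\{\ell\})$ is abelian in characteristic $2$.

\begin{table}[ht]
\caption{Radicals of class $2$ covered by Definition~\ref{fgh}}\label{t1}
$\begin{array}{l|c}
(\Phi,J)&\text{lattice}\\\hline
(\mathsf A_\ell,\{i<j\})&G^{(j-i)}_{i,\ell+1-j}\\
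(\mathsf B_\ell,\{i\}),\ 2\le i\le\ell&F_i^{(2\ell+1-2i)}\\
(\mathsf C_\ell,\{i\}),\ 1\le i<\ell&H_i^{(2\ell-2i)}\\
(\mathsf D_\ell,\{i\}),\ 2\le i\le\ell-2&F_i^{(2\ell-2i)}\\
(\mathsf D_\ell,\{\ell-1,\ell\})&F_{\ell-1}^{(2)}\\
(\mathsf G_2,\{2\}),\ (\mathsf F_4,\{1\}),\ (\mathsf E_6,\{2\}),\ (\mathsf E_7,\{1\}),\ (\mathsf E_8,\{8\})&H_1^{(m)},\ m=4,14,20,32,56
\end{array}$
\end{table}

\begin{table}[ht]
\caption{The remaining radicals of class $2$}\label{t2}
$\begin{array}{l|c|c|l}
(\Phi,J)&\varepsilon&w&k_0,k_1,\dots,k_h\\\hline
(\mathsf D_{n+1},\{1,n\}\text{ or }\{1,n+1\}),\ n\ge3&0&n&\binom{n+1}2,\ \binom{n-1}2+1,\ \binom{n-r}2\text{ for }2\le r\le n-2\\
(\mathsf E_6,\{3\}\text{ or }\{5\})&0&5&20,8,2\\
(\mathsf E_7,\{2\})&0&7&35,15,5,1\\
(\mathsf F_4,\{4\})&1&7&8,4,2,1\\
(\mathsf E_6,\{1,6\})&1&8&16,8,4,2,1\\
(\mathsf E_7,\{6\})&1&10&32,16,8,4,2,2^*\\
(\mathsf E_8,\{1\})&1&14&64,32,16,8,4,2,1,1^*
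\end{array}$
\end{table}

For a row of Table~\ref{t2} and $r\in[h]_0$, put
\[f_r=\begin{cases}
(q^{-w};q)_r&\text{if }\varepsilon=0,\\
(q^{-2\ell};q^2)_r&\text{if }\varepsilon=1,\ w=2\ell+1,\\
(q^{-\ell};q)_r\,(-q^{1-\ell};q)_r&\text{if }\varepsilon=1,\ w=2\ell.
\end{cases}\]
Let $g_r=(1-q^{-k_r})f_r$, except at the two starred entries, where $g_r$ is half of this.

\begin{thm}\label{radicals}
Let $\Rad=\Rad(\Phi,J)$ have class $2$ and assume \eqref{hyp}. Then either $(\Phi,J)$ appears in Table~\ref{t1} and $\Zcc_{\Rad(\lri)}$ is given by Theorem~\ref{classical}, or it appears in Table~\ref{t2} and
\[\Zcc_{\Rad(\lri)}=\frac1{1-q^wT_2}\Bigg(1+\sum_{\varnothing\ne I\subseteq[h]_0}
\frac{g_{\max I}\,(q^{-1}T_1;q)_{\max I}}{D(I)}\prod_{r\in I}\frac{X_r}{1-X_r}\Bigg),\]
where $X_r=q^{k_r+r(w+1-r)-\varepsilon\binom{r+1}2}T_1^{w-r}T_2$.
\end{thm}

The proof is in Section~\ref{pradicals}. Over finite fields, that is for $N=1$, polynomiality results for unipotent radicals are due to Goodwin and R\"ohrle \cite{GR} and to Hao and Yang \cite{HY}, among others.

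\subsection{Unipotent radicals of higher class}
One would like to drop the bound on the class in Theorem~\ref{radicals}. For the group $\Rad_n$ of upper unitriangular $n\times n$ matrices, a formula of this kind would imply Higman's conjecture \cite{Hi} that $\class(\Rad_n(\F_q))$ is a polynomial in $q$. In general no such formula exists, even for class numbers.

\begin{thm}\label{higher}
Let $\lri$ and $\lri'$ have the same residue field, and suppose that $p$ is a uniformiser of $\lri$ but not of $\lri'$. Then
\[\class(\Rad(\lri/\p^2))<\class(\Rad(\lri'/\p'^2))\]
in each of the following cases.
\begin{enumerate}
\item $p=2$ and $\Rad=\Rad(\mathsf D_4,\{1,3,4\})$, which has class $3$.
\item $p$ is odd and $\Rad=\Rad_n$, with $n$ sufficiently large in terms of $p$.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{phigher}. By (1), class $2$ is the optimal bound under hypothesis \eqref{hyp}. By (2), excluding a fixed finite set of primes does not remove the need for a bound.

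Rossmann and Voll \cite[Section~1.3]{RV1} call a class number zeta function over a number field $K$ \emph{uniform} if one rational function in $q$ and $q^{-s}$ gives all its local factors. As a variation of Higman's question, they ask whether this holds for every $\Rad_n$. The answer is no. If $K=\Q(\theta)$ with $\theta^3-\theta^2=5$, then $5$ factors as $\p\p'^2$, both residue fields are $\F_5$, and (2) applies.

For $\mathrm{GL}_n$, in contrast, the two class numbers agree \cite{Si}. Pak and Soffer \cite{PS} gave evidence against Higman's conjecture by embedding pattern groups. Theorem~\ref{higher} does not decide that conjecture, nor uniformity for $K=\Q$, nor the case of $\Rad_n$ at $p=2$.

\subsection{Graph products}
Let $\Gamma$ be a simple graph on $[n]=\{1,\dots,n\}$, and let $\Lambda_v=V_v\oplus W_v$ be two-step lattices with $V_v$ of rank $d_v\geq1$. Their \emph{graph product} has $V=\bigoplus_vV_v$. Its module $W$, of rank $w$ say, is the direct sum of the $W_v$ and of the $V_u\otimes V_v$ for adjacent $u<v$. For such $u,v$ the bracket $V_u\times V_v\to W$ is the tensor product, and distinct nonadjacent summands commute. Taking $V_v=\Z$ and $W_v=0$ gives the \emph{graphical group scheme} $\G_\Gamma$ of \cite{RV1}.

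For $b\in\mathbb R_{\ge0}^n$, let $b'_v$ be the maximum of $b$ on the neighbours of $v$, or $0$ if there are none. Let
\[\rho(b)=\max\sum_{v\text{ not a root}}b_{\mathrm{parent}(v)},\]
the maximum being over the rooted spanning forests of $\Gamma$. Put $\nu_d(0)=1$ and $\nu_d(j)=(1-q^{-d})q^{dj}$ for $j>0$. Writing $\G_v$ for the group scheme of $\Lambda_v$ and $w_v$ for the rank of $W_v$, define $E_v(j)$ by
\[(1-q^{w_v}T_2)\,\Zcc_{\G_v(\lri)}=\sum_{j\ge0}\nu_{d_v}(j)E_v(j)(q^{w_v}T_2)^j.\]

\begin{thm}\label{products}
Let $\G$ be the group scheme of the graph product, and put $Y=q^{-1}T_1$. Then
\[\Zcc_{\G(\lri)}=\frac1{1-q^wT_2}\sum_{b\in\N_0^n}(q^wT_2)^{\max b}\,Y^{\rho(b)}\prod_{v=1}^n\nu_{d_v}(b_v)\,Y^{(d_v-1)b'_v}E_v\big((b_v-b'_v)^+\big).\]
\end{thm}

\begin{cor}\label{uniform}
Consider a graph product of abelian lattices and of lattices from Theorems~\ref{classical} and~\ref{radicals}. One rational function in $q,T_1,T_2$ gives $\Zcc_{\G(\lri)}$ for all $\lri$ to which those theorems apply.
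\end{cor}

The groups $F_{n,\delta}$ and $G_n$ are the graphical groups of complete and of complete bipartite graphs. Rossmann and Voll \cite{RV1} proved uniformity for all $\G_\Gamma$ and found explicit formulae for cographs, including bivariate ones. In \cite{RV2} they treat class number zeta functions of joins. For $\G_\Gamma$, Theorem~\ref{products} is closely related to the description of minors by animations in \cite{RV2}, and the coefficient of $T_2$ is \cite[Theorem~A]{Ro}.

\subsection{Poles and abscissae of convergence}
For cographs, the global abscissa of convergence and the real parts of the local poles of the class number zeta function are integers \cite[Theorem~F]{RV1}. Rossmann and Voll ask in \cite[Section~1]{RV1} whether, for all graphs, the former is an integer and the latter are half-integers, and what these numbers say about the graph.

Define the \emph{fractional path cover number} $\mu(\Gamma)$ to be the minimum of $n-\sum_ex_e$, where $x$ runs over the convex combinations of indicator vectors of forests in $\Gamma$ that satisfy $\deg_x(v):=\sum_{e\ni v}x_e\le2$ for all $v$.

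\begin{thm}\label{poles}
Let $\Gamma$ have $m$ edges.
\begin{enumerate}
\item For every $\lri$, the largest real part of a pole of $\Zcc_{\G_\Gamma(\lri)}(0,s)$ is $m+\mu(\Gamma)$.
\item As $\Gamma$ varies, this number represents every class in $\Q/\Z$. So does the abscissa of convergence of the global class number zeta function of $\G_\Gamma$ over any number field.
\end{enumerate}
\end{thm}

Theorems~\ref{products} and~\ref{poles} are proved in Section~\ref{pgraphs}. The duality used there is that of Held and Karp \cite{HK} for the travelling salesman problem. Over finite fields, the degree of $\class(\G_\Gamma(\F_q))$ has recently been related to the scattering number of $\Gamma$ \cite{Deg}.

\subsection{Notation}
We fix a uniformiser $\pi$ of $\lri$. We write $V_N=V\otimes\lri/\p^N$ when $N$ is a level, $w$ for the rank of $W$, and $\len$ for the length of an $\lri$-module. A vector is \emph{primitive} if it is nonzero modulo $\p$. Throughout, $Y=q^{-1}T_1$ and $a^+=\max(a,0)$.

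\section{Bivariate zeta functions and finite modules}

The lemmas of this section are standard; compare \cite{L1} and \cite[Proposition~3.4]{SV}.

\begin{lem}\label{basic}
Suppose that each $\G(\lri/\p^N)$ is a central extension of $V_N$ by $W_N$ whose commutator map is the bracket. Let $P_0=1$, and for $N>0$ let $P_N$ be the sum of $Y^{\len[x,V_N]}$ over the primitive $x\in V_N$. Then
\[\Zcc_{\G(\lri)}=\sum_{N\ge0}(q^wT_2)^N\sum_{x\in V_N}Y^{\len[x,V_N]}=\frac1{1-q^wT_2}\sum_{N\ge0}P_N(q^wT_2)^N.\]
\end{lem}
\begin{proof}
There are $q^{wN}$ elements above $x$. The class $C$ of each is a coset of $[x,V_N]$, and each contributes $|C|^{-1-s_1}$. This is the first equality. A nonzero $x$ equals $\pi^{N-j}x'$ for a unique $j\in[N]$ and a unique primitive $x'\in V_j$, and $[x,V_N]\cong[x',V_j]$. This gives the second.
\end{proof}

For a matrix over $\lri/\p^N$ and $j\in[N]$, let $r_j$ be the number of its elementary divisors of valuation less than $j$.

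\begin{lem}\label{smith}
The number of $n\times m$ matrices over $\lri/\p^N$ with given $0\le r_1\le\dots\le r_N\le\min(n,m)$ is $c_{n,m}(\{r_1,\dots,r_N\})\prod_jq^{r_j(n+m-r_j)}$.
\end{lem}
\begin{proof}
For $N=1$ this is the usual count of matrices of given rank. For $N>1$, put the reduction modulo $\p^{N-1}$ in Smith form, with $r=r_{N-1}$ nonzero entries. Its lifts are obtained by adding $\pi^{N-1}A$ to a diagonal lift, with $A$ over $\F_q$. Clearing the first $r$ rows and columns does not change the lower right $(n-r)\times(m-r)$ block. Hence $k=r_N-r$ is the rank of that block of $A$. The number of such $A$ is
\[q^{r_N(n+m-r_N)}\,(q^{r-n};q)_k\,(q^{r-m};q)_k\big/(q^{-1};q^{-1})_k,\]
and the claim follows by induction.
\end{proof}

For a partition $\lambda$ with $r(\lambda)$ nonzero parts, let $\lri_\lambda=\bigoplus_i\lri/\p^{\lambda_i}$. We write $\Inj$ for the set of injective homomorphisms.

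\begin{lem}\label{moments}
For every finite $\lri$-module $A$,
\[Y^{-\len A}=\sum_\lambda\frac{|\Inj(\lri_\lambda,A)|}{|\Aut\lri_\lambda|}\,Y^{-|\lambda|}(Y;q)_{r(\lambda)}.\]
\end{lem}
\begin{proof}
Both sides are Laurent polynomials in $Y$, so we may take $Y=q^{-s}$ with $s\in\N$. Sort the elements of $A^s$ by the submodule they generate. By Nakayama's lemma, $\lri_\lambda$ has $q^{s|\lambda|}(q^{-s};q)_{r(\lambda)}$ generating $s$-tuples.
\end{proof}

\section{The classical families---proof of Theorem~\ref{classical}}\label{pclassical}

Let $R=\lri/\p^N$. In types $F$ and $H$, view $x\in V_N$ as an $n\times m$ matrix. Let $L\subseteq R^n$ be its column span and $A=R^n/L$. Since the form on $M\otimes R$ is perfect, the contractions of $x$ with the vectors of $M\otimes R$ are exactly the elements of $L$. Hence $[x,V_N]$ is $L\wedge R^n$ or $L\cdot R^n$, and $W_N/[x,V_N]$ is $\bigwedge^2A$ or $\mathrm{Sym}^2A$.

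The module $A$ has $n-r_j$ cyclic summands of length at least $j$. So $W_N/[x,V_N]$ has $\kappa_{r_j}$ such summands. As $w=\kappa_0$, we get $\len[x,V_N]=\sum_j(\kappa_0-\kappa_{r_j})$. Lemmas~\ref{basic} and~\ref{smith} now give
\[\Zcc_{\G(\lri)}=\sum_{N\ge0}\ \sum_{r_1\le\dots\le r_N}c_{n,m}(\{r_1,\dots,r_N\})\,X_{r_1}\cdots X_{r_N}.\]
The monomials of the sequences with set of values $I$ add up to $\prod_{r\in I}X_r/(1-X_r)$.

In type $G$, the element $x$ is a pair of matrices with cokernels $A,A'$ and sequences $(r_j),(r'_j)$. In the same way $W_N/[x,V_N]=A\otimes A'$, which has length $\sum_j\kappa_{r_j,r'_j}$. Apply Lemma~\ref{smith} to both matrices and group the terms by the chain $C=\{(r_j,r'_j):j\in[N]\}$. This proves Theorem~\ref{classical}.\qed

\section{Radicals of class 2---proof of Theorem~\ref{radicals}}\label{pradicals}

\subsection{Root data}\label{roots}
The highest root has degree $2$ exactly when $J$ consists of one node with coefficient $2$ or of two nodes with coefficient $1$. The plates of \cite{Bou} show that these are the pairs in Tables~\ref{t1} and~\ref{t2}.

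We work over $\lri$. Let $\Phi_i$ be the set of roots of degree $i$, and let $V$ and $W$ be spanned by the Chevalley basis vectors for $\Phi_1$ and $\Phi_2$. By Chevalley's commutator formula, Lemma~\ref{basic} applies to $\Rad$. By \eqref{hyp}, if $\alpha,\alpha'\in\Phi_1$ and $\alpha+\alpha'$ is a root, then $[e_\alpha,e_{\alpha'}]$ is a unit multiple of $e_{\alpha+\alpha'}$.

The first row of Table~\ref{t1} consists of block unitriangular matrices with three blocks. In the next four rows the parabolic subgroup stabilises a totally singular summand $L$ of the natural module. The usual matrix description of its radical is Definition~\ref{fgh} with $M=L^\perp/L$. In the last row $w=1$ and the bracket is a perfect alternating form. This settles Table~\ref{t1}.

For Table~\ref{t2} we use the standard description of $V$ and $W$ as modules for the Levi subgroup \cite{ABS}. Its $\lri$-points act by automorphisms of the bracket. Let $(\xi_i)$ be the basis of $W^*$ dual to the root vectors of $\Phi_2=\{\beta_i\}$. Say that $i$ \emph{meets} $\alpha\in\Phi_1$ if $\beta_i-\alpha$ is a root.

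\smallskip\noindent\textbf{Case $\varepsilon=0$.} The Levi subgroup induces at least $\mathrm{SL}(W)$, and $i$ runs over $[w]$.
\begin{itemize}
\item For $\mathsf D_{n+1}$ we may take $\beta_i=\epsilon_0+\epsilon_i$. Then $\Phi_1$ consists of the $\epsilon_0-\epsilon_j$, met by all $i\ne j$, and the $\epsilon_j+\epsilon_k$, met by $j$ and $k$.
\item For $\mathsf E_6$ and $\mathsf E_7$, the pair $(V,W)$ is $(\lri^2\otimes\bigwedge^2\lri^5,\bigwedge^4\lri^5)$ and $(\bigwedge^3\lri^7,\bigwedge^6\lri^7)$. So $\Phi_1$ consists of two copies of the $2$-subsets of $[5]$, or of the $3$-subsets of $[7]$. An index meets the subsets that do not contain it.
\end{itemize}

\noindent\textbf{Case $\varepsilon=1$.} Here $W^*$ is the natural module of a factor of type $\mathsf B_\ell$ or $\mathsf D_\ell$ of the Levi subgroup, with split quadratic form $Q$ and perfect polar form $Q(\,,)$. The indices are $\pm1,\dots,\pm\ell$, and also $0$ for $\mathsf F_4$. After rescaling by units, the $(\xi_i,\xi_{-i})$ with $i>0$ are mutually orthogonal hyperbolic pairs.

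The module $V$ is a sum of spin or half-spin modules, so $\Phi_1$ is indexed by sign vectors of length $\ell$. For $\mathsf F_4$ and $\mathsf E_6$ all sign vectors occur once. Those of one parity occur twice for $\mathsf E_7$ and once for $\mathsf E_8$. The index $\pm i$ meets the vectors whose $i$th sign is $\pm$, and $0$ meets all of them.

\smallskip
Call a set of $r$ indices \emph{admissible} if $\varepsilon=0$, or if it contains neither $0$ nor a pair $\pm i$. By the lists above, exactly $k_r$ roots of $\Phi_1$ are met by no member of an admissible set, where $k_r=0$ for $r>h$. The only exception is at a starred entry. There $r=\ell$, and the number is $k_\ell$ or $0$ according to the parity of the number of negative indices.

\subsection{Annihilators}
For $\eta\in W^*$, define $B(\eta)\colon V\to V^*$ by $B(\eta)x=\eta([x,\cdot\,])$. For $x\in V_N$, the module $A(x)=\{\eta\in W_N^*:B(\eta)x=0\}$ is dual to $W_N/[x,V_N]$. Hence
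\begin{equation}\label{dual}\len[x,V_N]=wN-\len A(x).\end{equation}

Let $N\ge\lambda_1\ge\dots\ge\lambda_r>0$, where $N\geq1$ and $r\ge0$. In this section we put $r_j=|\{i:\lambda_i\ge j\}|$ for $j\in[N]$. A \emph{$\lambda$-frame} is a tuple of elements $\eta_i\in W^*/\pi^{\lambda_i}W^*$ that are independent modulo $\p$. Through the elements $\pi^{N-\lambda_i}\eta_i$, the $\lambda$-frames correspond to the injections $\lri_\lambda\to W_N^*$. The image lies in $A(x)$ if and only if
\begin{equation}\label{kill}B(\eta_i)x\equiv0\pmod{\p^{\lambda_i}}\qquad\text{for all }i\in[r].\end{equation}
Put $Q=0$ if $\varepsilon=0$. Call the frame \emph{singular} if $Q(\eta_j)\equiv Q(\eta_i,\eta_j)\equiv0\pmod{\p^{\lambda_j}}$ for all $j$ and all $i<j$.

\begin{lem}\label{frames}
If \eqref{kill} has a primitive solution $x\in V_N$, then the frame is singular. For a singular frame, the number of primitive solutions is $(1-q^{-k_r})\prod_{j=1}^Nq^{k_{r_j}}$. The exception is a starred $k_r$. In that case the frame spans a maximal totally singular subspace modulo $\p$; the formula holds for one of the two families of such subspaces, and the number is $0$ for the other.
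\end{lem}
\begin{proof}
Suppose that $\varepsilon=1$. For $i\ne0$ and $u$ orthogonal to $\xi_{\pm i}$, the Eichler transformation
\[\eta\mapsto\eta+Q(\eta,\xi_{-i})u-\big(Q(\eta,u)+Q(u)Q(\eta,\xi_{-i})\big)\xi_{-i}\]
is induced by a product of root elements of the Levi subgroup. If the $\xi_i$-coordinate $a$ of $\eta$ is a unit, one of these maps sends $\eta$ to $a\xi_i+c\xi_{-i}$, where $ac=Q(\eta)$.

Let $x$ and $\eta$ be primitive, with $B(\eta)x\equiv0\pmod{\p^k}$ and $k\ge1$. As $B(\xi_0)$ is invertible for $\mathsf F_4$, the vector $\eta$ has a unit coordinate at some $i\ne0$. So we may assume $\eta=a\xi_i+c\xi_{-i}$. Each root of $\Phi_1$ is met by exactly one of $\pm i$. Thus $B(\eta)$ is a permutation matrix times a diagonal matrix whose entries are unit multiples of $a$ or of $c$. It follows that $cx\equiv0$, so $Q(\eta)\equiv0\pmod{\p^k}$. Applying this to $\eta_j$ and $\eta_i+\eta_j$ proves the first claim.

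Now take a singular frame. We reduce \eqref{kill} to the case where the $\eta_i$ are basis vectors with an admissible set of indices. If $\varepsilon=0$, use $\mathrm{SL}(W)$ and rescale. If $\varepsilon=1$, then $\eta_1$, being singular, has a unit coordinate at some $i\ne0$. Move it to $\xi_i$ modulo $\p^{\lambda_1}$ as above, up to a unit. The other $\eta_j$ then have no $\xi_{-i}$-coordinate. Subtracting multiples of $\eta_1$ from them does not change \eqref{kill}, because $\lambda_j\le\lambda_1$. So we may assume that they are orthogonal to $\xi_{\pm i}$, and continue in the orthogonal complement. These steps preserve the two families.

After this reduction, \eqref{kill} says that $x_\alpha\in\p^{\lambda_i}$ whenever the index of $\eta_i$ meets $\alpha$. Hence the coefficient of $\pi^{j-1}$ in $x_\alpha$ is free if none of the first $r_j$ indices meets $\alpha$, and is zero otherwise. The count follows from Section~\ref{roots}.
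\end{proof}

There are $f_rq^{wr-\varepsilon\binom{r+1}2}$ singular frames of $r$ vectors over $\F_q$. To see this for $\varepsilon=1$, choose the vectors successively, and recall that split quadratic spaces of dimensions $2t+1$ and $2t$ have $q^{2t}-1$ and $(q^t-1)(q^{t-1}+1)$ nonzero singular vectors. Passing from $\p^{j-1}$ to $\p^j$ means lifting $r_j$ vectors subject to $\varepsilon\binom{r_j+1}2$ affine linear equations. These are independent, since the polar form is perfect. So the number of singular $\lambda$-frames is
\[f_r\prod_{j=1}^Nq^{wr_j-\varepsilon\binom{r_j+1}2}.\]
At a starred entry, each family accounts for half of them.

Finally, $|\Aut\lri_\lambda|=D(I)\prod_jq^{r_j^2}$ with $I=\{r_1,\dots,r_N\}$; see \cite[II.1]{Mac}. By \eqref{dual} and Lemmas~\ref{moments} and~\ref{frames}, for $N\ge1$,
\[P_N(q^wT_2)^N=\sum_{h\ge r_1\ge\dots\ge r_N\ge0}\frac{g_{r_1}(Y;q)_{r_1}}{D(\{r_1,\dots,r_N\})}X_{r_1}\cdots X_{r_N}.\]
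Group the sequences by their sets of values and apply Lemma~\ref{basic}. This proves Theorem~\ref{radicals}.\qed

\section{Radicals of higher class---proof of Theorem~\ref{higher}}\label{phigher}

Put $R=\lri/\p^2$ and $R'=\lri'/\p'^2$. The maximal ideal of $R$ is $pR$, whereas $R'\cong\F_q[t]/t^2$.

\begin{lem}\label{lift}
We have $\class(\Rad(R))\le\class(\Rad(R'))$. Equality holds if and only if every commuting pair in $\Rad(\F_q)$ lifts to a commuting pair in $\Rad(R)$.
\end{lem}
\begin{proof}
A finite group $G$ has $|G|\class(G)$ commuting pairs, and our two groups have the same order. Fix a commuting pair over $\F_q$. Its commuting lifts to $R$, or to $R'$, are the solutions of a system of affine linear equations over $\F_q$. In both cases the homogeneous part is the Jacobian of the commutation equations at that pair. Over $R'$ a solution exists, because $\F_q\subset R'$. So over $R$ there are either equally many lifts or none.
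\end{proof}

It therefore suffices to find one commuting pair that does not lift.

\subsection{A radical of class 3}
For $(\mathsf D_4,\{1,3,4\})$, the derived Levi subgroup is $\mathrm{SL}_2$. Degree $1$ consists of three copies of the natural module $\langle e_1,e_2\rangle$, degree $2$ of three trivial modules, and degree $3$ of one natural module. By equivariance, and after choosing signs, the bracket in degree $1$ is
\[[(a,b,c),(a',b',c')]=(a\wedge b'+b\wedge a',\ b\wedge c'+c\wedge b',\ c\wedge a'+a\wedge c').\]
The brackets of $(a,b,c)$ with degree $2$ span $\langle a,b,c\rangle$ in degree $3$.

Let $p=2$, and choose $g,g'\in\Rad(\F_q)$ above $(e_1,e_1,e_1)$ and $(e_2,e_2,e_2)$. Their commutator lies in degree $3$. Multiplying $g$ and $g'$ by elements of degree $2$ changes it by arbitrary multiples of $e_2$ and $e_1$. So we may assume that they commute.

Consider any lifts to $R$, and write their parts of degree $1$ as $(a,b,c)=(e_1+2a_1,e_1+2b_1,e_1+2c_1)$ and $(a',b',c')$. The three coordinates of the bracket add up to
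\[(b+c)\wedge a'+(c+a)\wedge b'+(a+b)\wedge c'=6+4(a_1+b_1+c_1)\wedge e_2=2\ne0.\]
So the lifts do not commute, which proves part (1).

\subsection{From configurations to commuting matrices}
Obtaining obstructions from incidence configurations is an idea familiar from Mn\"ev universality and from \cite{Va}. Our encoding in two commuting matrices needs a planarity condition.

A \emph{configuration} in $E=\F_q^d$ is a finite bipartite graph with a subspace $S_i\subseteq E$ for each vertex $i$, such that the subspaces at adjacent vertices are comparable under inclusion. Different vertices may carry the same subspace. A \emph{lift} is a family of free direct summands $\tilde S_i$ of $R^d$ that reduce to the $S_i$ and satisfy the same inclusions along the edges. The graph is a \emph{string graph} if there are compact arcs in the plane, one for each vertex, such that two arcs intersect exactly when their vertices are adjacent.

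\begin{pps}\label{encode}
Suppose that some configuration on a string graph has no lift. Then, for all large $n$, some commuting pair in $\Rad_n(\F_q)$ has no commuting lift to $\Rad_n(R)$.
\end{pps}
\begin{proof}
Enlarge the drawing, and let $D_i\subset\Z^2$ be the set of lattice points within sup-distance $1$ of the $i$th arc. Each $D_i$ is connected in the square grid, and $D_i\cap D_j\ne\varnothing$ for adjacent $i,j$. We may assume that the grid distance between $D_i$ and $D_j$ is at least $10$ for all other $i\neq j$. Put
\[\omega_i(a)=(5-\operatorname{dist}(a,D_i))^+\qquad(a\in\Z^2),\]
and call $i$ \emph{active} at $a$ if $\omega_i(a)>0$. Distinct vertices that are active at equal or neighbouring points are adjacent. As the graph is bipartite, at most two vertices are active on a pair of neighbouring points, and their subspaces are comparable.

\emph{The matrices.} Take a rectangle in $\Z^2$ containing all the $D_i$, and a copy $E_a$ of $E$ for each of its points $a$. On $\bigoplus_aE_a$, let $x$ and $y$ be given by the identity maps $E_a\to E_{a+(1,0)}$ and $E_a\to E_{a+(0,1)}$, and by zero where the target is missing. Then $xy=yx$. For $a=(a_1,a_2)$ and $0\ne v\in E_a$, define the height
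\[\mathrm{ht}_a(v)=\sum_{i:\,v\notin S_i}\omega_i(a)-3(a_1+a_2).\]
Choose a basis of $E_a$ adapted to the flag of active subspaces. The height of a vector is then the largest height of a basis vector occurring in it. A step in the grid changes the sum by at most $2$, so $x$ and $y$ strictly lower heights. Order the union of the bases by increasing height, breaking ties arbitrarily. Then $x$ and $y$ are strictly upper triangular.

\emph{Lifts may be taken homogeneous.} Suppose that $\tilde x,\tilde y$ are commuting, strictly upper triangular lifts. They act on $\bigoplus_a\tilde E_a$, where $\tilde E_a$ is the free $R$-module on the basis of $E_a$. Decompose them by $\Z^2$-degree. Apart from the component of $\tilde x$ of degree $(1,0)$ and that of $\tilde y$ of degree $(0,1)$, all components are divisible by $p$. Since $p^2=0$, the part of $\tilde x\tilde y-\tilde y\tilde x$ of degree $(1,1)$ is the commutator of these two components. So we may replace $\tilde x,\tilde y$ by them.

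The maps $\tilde E_a\to\tilde E_{a'}$ along the edges of the rectangle are now isomorphisms, since they are so modulo $p$, and all squares commute. We use them to identify all the $\tilde E_a$ with one free module lifting $E$.

\emph{Recovering the configuration.} For $a\in D_i$, let $\tilde S_{i,a}\subseteq\tilde E_a$ be spanned by the basis vectors that lie in $S_i$. Let $a'\in D_i$ be $a+(1,0)$ or $a+(0,1)$. Take basis vectors $v\in S_i$ of $E_a$ and $v'\notin S_i$ of $E_{a'}$, and consider $\mathrm{ht}_{a'}(v')-\mathrm{ht}_a(v)$. The vertex $i$ contributes $5$, and the linear term contributes $-3$. There is at most one other active vertex $j$. If $S_j\supseteq S_i$, then $v\in S_j$, and $j$ contributes at least $0$. If $S_j\subseteq S_i$, then $v'\notin S_j$, and $j$ contributes at least $\omega_j(a')-\omega_j(a)\ge-1$.

Thus $v'$ is higher than $v$, and cannot occur in $\tilde xv$ or $\tilde yv$. Hence $\tilde S_{i,a}\subseteq\tilde S_{i,a'}$, and equality holds as both are free of the same rank. Since $D_i$ is connected, $\tilde S_i=\tilde S_{i,a}$ does not depend on $a$. If $i,j$ are adjacent and $S_i\subseteq S_j$, then a point of $D_i\cap D_j$ shows that $\tilde S_i\subseteq\tilde S_j$. We have lifted the configuration, a contradiction.

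So $(1+x,1+y)$ does not lift. For larger $n$, pad $x$ and $y$ with zeros; the upper left blocks of a commuting lift would commute.
\end{proof}

\subsection{A spiral configuration}
We make a point travel $p^2$ times around a cycle of perspectivities. The construction was suggested by the braid group action on cyclic configurations of vectors in \cite{Fr}. The final computation is the classical obstruction to lifting a unipotent matrix without increasing its order.

\begin{pps}\label{spiral}
For odd $p$, there is a configuration on a string graph that has no lift.
\end{pps}
\begin{proof}
Let $d=p+2$, and let $E$ have basis $e_0,\dots,e_{d-1}$. For $i\in\Z/d$, let $L_i$ be the hyperplane on which the $i$th coordinate vanishes. Put
\[C_i=\langle e_{i+1}-e_i\rangle\quad(0\le i\le d-2),\qquad C_{d-1}=\Big\langle\sum_{j=0}^{d-1}(-1)^j\tbinom{d-1}je_j\Big\rangle.\]
Then $C_i$ lies in neither $L_i$ nor $L_{i+1}$, so projection along $C_i$ is an isomorphism $\psi_i\colon L_i\to L_{i+1}$. The automorphism $\Psi=\psi_{d-1}\cdots\psi_0$ of $L_0$ sends $e_j$ to $e_{j-1}$ for $j\ge2$, and sends $e_1$ to $-\sum_{j\ge1}(-1)^j\binom{d-1}je_j$. It is a companion matrix of $(X-1)^{p+1}$. So $\Theta=\Psi-1$ satisfies $\Theta^{p+1}=0$, the vectors $e_1,\Theta e_1,\dots,\Theta^pe_1$ form a basis of $L_0$, and $\Psi^{p^2}=1$.

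Let $S_0=\langle e_1\rangle=\bigcap_{i\ne1}L_i$. Define $S_{j+1}=\psi_j(S_j)$ and $M_j=S_j\oplus C_j$, reading the indices of $\psi$, $C$ and $L$ modulo $d$. Put $l=(p^2-1)d+2$. We have $S_{p^2d}=S_0$, and $\psi_2,\dots,\psi_{d-1}$ fix $S_0$. Hence $S_l=S_0$.

The configuration has vertices $L_i,C_i$ ($i\in\Z/d$), $S_j$ ($0\le j\le l$) and $M_j$ ($0\le j<l$). Its edges are the inclusions
\begin{equation}\label{edges}
S_j\subset L_j,\qquad S_j,\,S_{j+1},\,C_j\subset M_j,\qquad S_0,\,S_l\subset L_i\quad(i\ne1).
\end{equation}
Each edge has exactly one end of dimension $1$, so the graph is bipartite.

\emph{It is a string graph.} Measure angles so that a full turn is $2d$. For $-2(d-2)\le t\le2l+2(d-2)$, let $\sigma(t)$ be the point with angle $t$ and radius $2d+t$. Represent $S_j$ by the part $|t-2j|\le\frac12$ of this spiral and $M_j$ by the part $|t-2j-1|\le\frac12$. Extend the arcs of $S_0$ and $S_l$ to the two ends of the spiral. Represent $L_i$ by the radial segment at angle $2i$ that covers all radii of the spiral. Represent $C_i$ by the radial segment at angle $2i+1$ between the radii of $\sigma(0)$ and $\sigma(2l)$.

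The two extended arcs miss all the $C_i$. They meet $L_0,L_{-1},\dots,L_{2-d}$ and $L_l,\dots,L_{l+d-2}$ respectively, which in both cases are the $L_i$ with $i\ne1$. So the intersecting pairs are exactly those in \eqref{edges}.

\emph{It has no lift.} Suppose it had one. Projection along $\tilde C_i$ is an isomorphism $\tilde\psi_i\colon\tilde L_i\to\tilde L_{i+1}$ lifting $\psi_i$. By \eqref{edges}, $\tilde M_j=\tilde S_j\oplus\tilde C_j$, and so
\[\tilde S_{j+1}=\tilde M_j\cap\tilde L_{j+1}=\tilde\psi_j(\tilde S_j).\]
The module $\bigcap_{i\ne1}\tilde L_i$ is free of rank $1$, so it equals both $\tilde S_0$ and $\tilde S_l$. It is fixed by $\tilde\psi_2,\dots,\tilde\psi_{d-1}$. Therefore $\tilde\Psi=\tilde\psi_{d-1}\cdots\tilde\psi_0$ satisfies $\tilde\Psi^{p^2}\tilde S_0=\tilde S_0$.

Write $\tilde\Psi=1+\tilde\Theta$. Since $\tilde\Theta^{p+1}$ is divisible by $p$, we have $p\tilde\Theta^{p+1}=0$ and $\tilde\Theta^{2p+2}=0$. As $p\geq3$, we have $p^2\ge2p+2$. The coefficient $\binom{p^2}j$ is divisible by $p$ for $0<j<p^2$, by $p^2$ for $0<j<p$, and exactly once by $p$ for $j=p$. Hence
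\[\tilde\Psi^{p^2}=1+up\,\tilde\Theta^p\quad\text{with }u\in R^\times.\]
Thus $p\tilde\Theta^p\tilde S_0\subseteq\tilde S_0$. Since $p\ne0$ in $R$ and $\tilde S_0$ is a direct summand, this gives $\Theta^pe_1\in\langle e_1\rangle$, which is false.
\end{proof}

Lemma~\ref{lift} and Propositions~\ref{encode} and~\ref{spiral} prove part (2) of Theorem~\ref{higher}.\qed

\section{Graph products---proof of Theorems~\ref{products} and~\ref{poles}}\label{pgraphs}

Let $\hat\Gamma$ be obtained from $\Gamma$ by joining a new vertex $0$ to all others. Put $b_0=0$, and give the edge $uv$ the weight $b_u+b_v$. The spanning trees of $\hat\Gamma$ correspond to the rooted spanning forests of $\Gamma$. Hence the maximal weight of a spanning tree is $\rho(b)+\sum_vb_v$.

\subsection{The product formula}
\begin{proof}[Proof of Theorem~\ref{products}]
Let $x\in V\otimes\lri/\p^N$. Write $x_v=\pi^{N-b_v}\hat x_v$, with $b_v\in[N]_0$ and $\hat x_v\in V_v\otimes\lri$ primitive. There are $\nu_{d_v}(b_v)$ choices of $x_v$ with given $b_v$, and for $N>0$ the vector $x$ is primitive if and only if $\max b=N$. The length of the image of $[x,\cdot\,]$ is the colength of the lattice of all $y\in V\otimes\lri$ with $[x,y]\equiv0\pmod{\p^N}$.

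Choose a complement to $\lri\hat x_v$ in $V_v\otimes\lri$, and write $y_v=t_v\hat x_v+y'_v$ accordingly. The component of $[x,y]$ at an edge $uv$ is $x_u\otimes y_v-y_u\otimes x_v$. So the conditions on $y$ are
\[y'_v\equiv0\bmod\p^{b'_v},\qquad[\hat x_v,y'_v]\equiv0\bmod\p^{b_v},\qquad\pi^{b_u}t_u\equiv\pi^{b_v}t_v\bmod\p^{b_u+b_v},\]
for all vertices $v$ and edges $uv$ of $\Gamma$. The first has colength $(d_v-1)b'_v$. The second adds the length of the image of $[\hat x_v,\cdot\,]$ modulo $\p^j$, where $j=(b_v-b'_v)^+$. By Lemma~\ref{basic}, the average over $x_v$ of $Y$ raised to this length is $E_v(j)$.

For the third, put $z_v=\pi^{b_v}t_v$ and $z_0=0$. Together with $t_v\in\lri$, it says that $z_u-z_v\in\p^{b_u+b_v}$ for all edges of $\hat\Gamma$. Take a spanning tree of maximal weight. Any other edge weighs at most as much as each edge on the tree path between its ends, so its condition is redundant. The differences along the tree are coordinates on $\lri^n$. Hence the lattice of the $z$ has colength $\rho(b)+\sum_vb_v$, and that of the $t$ has colength $\rho(b)$. Now apply Lemma~\ref{basic}.
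\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform}]
The hyperplanes $b_u+b_v=b_{u'}+b_{v'}$, with indices in $[n]_0$, cut $\mathbb R^n_{\ge0}$ into finitely many relatively open rational cones. On each, the support of $b$ is constant, and $\max b$, $\rho(b)$, $b'_v$ and $(b_v-b'_v)^+$ are linear. Treat $q$ as an indeterminate. By Theorems~\ref{classical} and~\ref{radicals}, each $\sum_jE_v(j)T^j$ is rational. So $E_v(j)$ is a fixed linear function of the $j$th power of a matrix over $\Q(q,T_1)$. The lattice points of a cone form a finite disjoint union of translates of free commutative monoids. Summing over such a translate gives a finite product of geometric series in tensor products of these matrices, which is rational.
\end{proof}

\subsection{The largest pole}
Put $\varphi(b)=\sum_vb_v-\rho(b)$, and let $\varphi_N$ be its maximum on $[N]_0^n$. By Theorem~\ref{products},
\begin{equation}\label{kN}
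q^{-mN}\class(\G_\Gamma(\lri/\p^N))=\sum_{b\in[N]_0^n}(1-q^{-1})^{|\operatorname{supp}b|}q^{\varphi(b)}\ \in\ \big[2^{-n}q^{\varphi_N},\,(N+1)^nq^{\varphi_N}\big].
\end{equation}

\begin{lem}\label{minimax}
The maximum of $\varphi$ on the cube $[0,1]^n$ is $\mu(\Gamma)$.
\end{lem}
\begin{proof}
We have $\varphi(b)=\min_y\sum_{v\in[n]}(2-\deg_y(v))b_v$, where $y$ runs over the spanning trees of $\hat\Gamma$, or over their convex hull. By the minimax theorem,
\[\max_{[0,1]^n}\varphi=\min_y\sum_{v\in[n]}(2-\deg_y(v))^+,\]
with $y$ in the convex hull. By Edmonds' theorem \cite{Ed}, the convex hull of the forests of a graph consists of the nonnegative edge weightings that give weight at most $|S|-1$ to the edges inside each nonempty vertex set $S$. That of the spanning trees is the face where equality holds for the whole vertex set.

Let $x$ be as in the definition of $\mu(\Gamma)$. Extend it by $y_{0v}=1-\frac12\deg_x(v)$. For $S\subseteq[n]$, the edges inside $S\cup\{0\}$ have weight at most $|S|$, with equality for $S=[n]$. So $y$ lies in the convex hull of the spanning trees, and $\sum_v(2-\deg_y(v))^+=n-\sum_ex_e$. Thus $\max\varphi\le\mu(\Gamma)$.

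Conversely, restrict a given $y$ to $\Gamma$, where it has total weight $n-\deg_y(0)$. Lower the weights until all degrees are at most $2$. This loses at most $\sum_v(\deg_y(v)-2)^+$. Since $\deg_y(0)=\sum_{v\in[n]}(2-\deg_y(v))$, we obtain
\[\mu(\Gamma)\le\deg_y(0)+\sum_{v\in[n]}(\deg_y(v)-2)^+=\sum_{v\in[n]}(2-\deg_y(v))^+.\qedhere\]
\end{proof}

The function $\varphi$ is homogeneous and attains its maximum on the cube at a rational point. So $\varphi_N\le N\mu(\Gamma)$, with equality for infinitely many $N$. By \eqref{kN}, the rational function $\Zcc_{\G_\Gamma(\lri)}(0,s)$ of $q^{-s}$ has radius of convergence $q^{-m-\mu(\Gamma)}$. This proves Theorem~\ref{poles}(1).

The global abscissa of convergence is
\begin{equation}\label{abscissa}\alpha(\Gamma)=m+\sup_{N\ge1}\frac{\varphi_N+1}N.\end{equation}
Indeed, if $s$ exceeds the right side by $\delta>0$, then the $N$th term of each local factor is at most $(N+1)^nq^{-1-N\delta}$ for $N\geq1$, and the Euler product converges. If $s$ is smaller than the right side, then for some $N\geq1$ that term is at least $2^{-n}q^{-1}$ at every place, and the product diverges.

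\subsection{Arbitrary denominators}
For $k\ge2$, start with the cycle $u_1v_1w_1u_2v_2w_2\cdots u_kv_kw_k$. For each $i<k$, add a path $v_ia_ia'_iu_{i+1}$ through two new vertices, and attach a leaf to each of $a_i$ and $a'_i$. Call the resulting graph $\Gamma_k$.

\begin{lem}\label{example}
We have $\mu(\Gamma_k)=k-1+1/k$ and $\varphi_k=k\mu(\Gamma_k)$.
\end{lem}
\begin{proof}
For $j\in[k]$, form a forest from all edges at leaves and from the cycle without $u_jv_j$. Add all the edges $a_ia'_i$ if $j<k$, and all the edges $v_ia_i$ and $a'_iu_{i+1}$ if $j=k$. The average $x$ of these $k$ forests has degree $1$ at the $2(k-1)$ leaves, degree $2-1/k$ at $u_1$ and $v_k$, and degree $2$ elsewhere. So
\[\mu(\Gamma_k)\le\tfrac12\sum_v(2-\deg_x(v))=k-1+1/k.\]

Let $b$ be $k$ at the leaves and at the $w_i$, and put
\[b_{u_i}=k+1-i,\qquad b_{v_i}=i,\qquad b_{a_i}=k-i,\qquad b_{a'_i}=i.\]
The edges of the cycle and those at leaves have weight at least $k+1$, with equality at $u_1v_1$. The other edges of $\Gamma_k$ and the edge $0u_1$ have weight $k$, and no edge at $0$ weighs more. By the greedy algorithm, a spanning tree of maximal weight consists of the cycle without $u_1v_1$, the edges of $\Gamma_k$ at leaves, all $v_ia_i$ and $a'_iu_{i+1}$, and $0u_1$. It has degree $1$ at the leaves, degree $3$ at $v_2,\dots,v_{k-1}$ and $u_2,\dots,u_k$, and degree $2$ at the other vertices of $\Gamma_k$. Hence
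\[\varphi(b)=2k(k-1)-\Big(\tbinom k2-1\Big)-\tbinom k2=k(k-1)+1.\]
Both claims now follow from Lemma~\ref{minimax}.
\end{proof}

Let $\Gamma$ be the disjoint union of $j\ge k$ copies of $\Gamma_k$. As $\varphi$ is additive over components, $\mu(\Gamma)=j(k-1)+j/k$. If $k\mid N$, then $\varphi_N=N\mu(\Gamma)$ by Lemma~\ref{example}. If $k\nmid N$, then the integrality of $\varphi$ on each copy gives $\varphi_N\le N\mu(\Gamma)-j/k\le N\mu(\Gamma)-1$. So the supremum in \eqref{abscissa} is attained at $N=k$, and
\[m+\mu(\Gamma)\equiv\frac jk,\qquad\alpha(\Gamma)=m+\mu(\Gamma)+\frac1k\equiv\frac{j+1}k\pmod\Z.\]
Since $k\ge2$ and $j\ge k$ are arbitrary, Theorem~\ref{poles}(2) follows.\qed

\end{document}
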